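\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Mh}{\widehat M}
\newcommand{\Mt}{\widetilde M}
\newcommand{\Bh}{\widehat B}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\KL}{\operatorname{KL}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

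\title{Good--Turing for Markov chains: the minimax rate for the missing mass,\\
attained without knowing the mixing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov chain with mixing time at most $T$ is observed for $n$ steps. Its missing mass is the stationary
probability of the states it has not visited. Pananjady, Muthukumar and Thangaraj estimated this quantity
with mean squared error $O((T/n)\log(n/T))$, whatever the number of states. They left open whether the
logarithm can be removed and whether the error concentrates. We answer both questions. The minimax risk is
of order $\min\{1,T/n\}$, and their windowed Good--Turing estimator attains it for every window between
$T\log(n/T)$ and $\sqrt{nT}$, up to constant factors. The mixing time need not be known: one explicit
estimator with no tuning parameter errs by more than $\varepsilon$ with probability at most
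$2\exp(-cn\varepsilon^2/T)$, for every chain and every initial law, and this exponent is optimal up to the
constant. For the mass of the states visited at most $k$ times we improve the known risk bound from
$(k+1)(T/n)\log(n/T)$ to $\sqrt{k+1}\,T/n$, for $k$ up to nearly $(n/T)^{2/3}$. Finally, for stationary
chains with spectral gap $\gamma\ge(\log n)^2/n$, the minimax risk for the missing mass is of order
$1/(\gamma n)$, with no assumption on the mixing time.
\end{abstract}

\section{Introduction}\label{sec:intro}

After $n$ steps of an unknown Markov chain, how much stationary probability lies on states that have not
yet appeared? For independent observations the classical answer is the fraction of observations whose
value occurs only once \citep{good1953}. Its mean squared error is $O(1/n)$ on every alphabet, and no
estimator has a better order \citep{rajaraman2017}. Text, genomes and simulation output are not
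independent, and for such data this answer can be wrong by a constant. A chain that lingers at each new
state produces few singletons even when almost all of its mass is unseen.

\citet{pananjady2024} repaired the estimator by ignoring repetitions that are close in time. Given a
window $\tau\ge1$ and a trajectory $X_1,\dots,X_n$, their windowed Good--Turing estimator is
\[
\frac1n\sum_{i=1}^n\1\{X_t\ne X_i\text{ for all }1\le t\le n\text{ with }\abs{t-i}\ge\tau\}.
\]
They proved that its risk is $O(\tau/n)$ once $\tau$ is at least a constant times $T\log(n/T)$, where $T$
is the mixing time. Lazy chains give a minimax lower bound of order $T/n$ \citep{chandra2022}.
\citet{pananjady2024} list closing this logarithmic gap, possibly with a different estimator, and proving
a concentration inequality as open problems. Their choice of window also requires knowledge of $T$, which
cannot be estimated when the state space is much larger than $n$.

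\paragraph{Results.}
Theorem~\ref{thm:risk} bounds the risk of the windowed estimator by a constant times
$T/n+\tau^2/n^2+e^{-\tau/(9T)}$. The window thus enters at second order, and the logarithm disappears. The
same theorem treats the states visited at most $k$ times, with leading term $\sqrt{k+1}\,T/n$.
Theorem~\ref{thm:tail} gives sub-Gaussian deviations. Theorem~\ref{thm:adapt} shows that the largest
linearly penalized windowed estimate achieves these deviations with no knowledge of $T$.
Theorem~\ref{thm:minimax} supplies matching lower bounds for the missing mass, both for the risk and for
the tail exponent. Proposition~\ref{prop:window} shows that the window really must be as long as
$T\log(n/T)$, so the bound $O(\tau/n)$ could not have been made optimal by tuning.
Theorem~\ref{thm:mixing} extends the risk bound to strongly mixing sequences, and hence to chains that
have only a spectral gap.

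\paragraph{The idea.}
The method comes from \citet{yi2026}, who removed a logarithm from a leave-one-out bound for independent
data. That argument separates a centered sum from a shift of the target, computes covariances by deleting
two observations, and uses the disjointness of the regions that a single observation covers alone. We
apply it to windows. The sets of states visited in one window only are disjoint, so the shift is
$O(\tau/n)$ on every trajectory and contributes only $\tau^2/n^2$ to the risk. In the covariance of two
windows, what remains is the fluctuation of the time one window spends in the exclusive set of the other.
Its variance is of order $\tau T$, not $\tau^2$, times the mass of that set, and the masses add up to at
most one.

For the tails we add an exact identity. Declare each window a training window with probability $1/2$, and
give a state the sign $(-1)^s$, where $s$ is the number of training windows that visit it. The average sign
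is the indicator that the state is unvisited. This turns the centered sum into an average of hold-out
errors of bounded functions. Adaptation is then possible because the estimator increases with the window
and its upward shift has a bound that does not involve $T$.

\paragraph{What is not claimed.}
Constants are not optimized. The minimax statements concern $k=0$. The adaptive estimator is a point
estimate, and turning its guarantee into a confidence interval still needs a bound on $T$. We control the
estimation error, not the deviation of the missing mass from its own mean. Under a spectral gap alone we
bound only the mean squared error.

Section~\ref{sec:setting} states the results. Sections~\ref{sec:risk}--\ref{sec:mixing} prove them, and
Section~\ref{sec:related} covers related work and remaining questions.

\section{Setting and main results}\label{sec:setting}

\subsection{Setting}

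Let $(X_t)_{t\ge1}$ be a Markov chain on a countable set $\cX$, with transition matrix $P$, stationary law
$\pi$ and an arbitrary initial law. Only the times in $[n]=\{1,\dots,n\}$ are observed. Write
$\pi u=\sum_x\pi(x)u(x)$ and $\osc u=\sup u-\inf u$. Total variation distance takes values in $[0,1]$, and
\[
\phi(t)=\sup_x\norm{P^t(x,\cdot)-\pi}_{\mathrm{TV}}.
\]
Except in Theorem~\ref{thm:mixing}, $T\ge1$ is an integer with $\phi(T)\le1/4$. Any two rows of $P^T$ are
then within distance $1/2$, so that \citep[Chapter~4]{levin2017}
\begin{equation}\label{eq:mix}
\osc(P^tu)\le2^{-\lfloor t/T\rfloor}\osc u,\qquad \phi(t)\le2^{-\lfloor t/T\rfloor}.
\end{equation}
In particular $\sum_{t\ge0}\phi(t)\le2T$, and $\phi(t)\le e^{-t/(3T)}$ for $t\ge T$. The letters $C$ and
$c$ denote positive absolute constants that may change from line to line. For a set $A$ of integers, let
$N_x(A)=\#\{t\in A\cap[n]:X_t=x\}$.

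\begin{definition}[Target and estimators]
For integers $k\ge0$ and $\tau\ge1$, the target and the windowed estimator are
\[
M_k=\pi\{x:N_x([n])\le k\},\qquad
\Mh_{k,\tau}=\frac1n\sum_{i=1}^n\1\bigl\{N_{X_i}(\{t:\abs{t-i}\ge\tau\})\le k\bigr\}.
\]
The adaptive estimator is
\[
\Mt_k=\max\Bigl\{0,\ \max_{\tau\in\{1,2,4,\dots\},\ \tau\le n}
\Bigl(\Mh_{k,\tau}-\frac{6(k+1)\tau}{n}\Bigr)\Bigr\}.
\]
\end{definition}

Thus $M_0$ is the missing mass and $\Mh_{0,1}$ is the Good--Turing estimator. To compute $\Mt_0$ it is
enough to record the first and last visit to each state.

\paragraph{Known bounds.}
For stationary chains on finite state spaces and windows of order at least $T\log(en/T)$,
\citet{pananjady2024} bound the risk by $C(k+1)\tau/n$. The smallest such window gives
\begin{equation}\label{eq:known}
\E(\Mh_{k,\tau}-M_k)^2\le C\,(k+1)\,\frac Tn\log\frac{en}T\qquad(T\le n).
\end{equation}
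We know of no better bound for general chains. None of our proofs uses~\eqref{eq:known}.

Define the minimax risk $R^*_{n,T}=\inf_{\hat m}\sup\E(\hat m-M_0)^2$. The supremum runs over all chains on
$\{0,1,2,\dots\}$ with $\phi(T)\le1/4$, and $\hat m$ is any function of $X_1,\dots,X_n$, which may depend
on $T$.

\subsection{Main results}

\begin{theorem}[Risk of the windowed estimator]\label{thm:risk}
For all $n,\tau\ge1$ and $k\ge0$,
\[
\E(\Mh_{k,\tau}-M_k)^2\le C\Bigl(\frac{\sqrt{k+1}\,T}{n}+\frac{(k+1)^2\tau^2}{n^2}+e^{-\tau/(9T)}\Bigr).
\]
In particular, the risk is at most $C\sqrt{k+1}\,T/n$ whenever
$9T\log(n/T)\le\tau\le\sqrt{nT}\,(k+1)^{-3/4}$.
\end{theorem}

For $k=0$ and $T\le n$, the window $\lceil\sqrt{nT}\rceil$ always gives risk $O(T/n)$.

\begin{theorem}[Sub-Gaussian deviations]\label{thm:tail}
For all $n,\tau\ge1$, $k\ge0$ and $0<\delta<1$, with probability at least $1-\delta$,
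\[
\abs{\Mh_{k,\tau}-M_k}\le C\Bigl(\sqrt{\frac{(k+1)T\log(2/\delta)}{n}}+\frac{(k+1)\tau}{n}
+e^{-\tau/(18T)}\Bigr).
\]
\end{theorem}

\begin{theorem}[Adaptation to the mixing time]\label{thm:adapt}
For all $n\ge1$, $k\ge0$ and $\varepsilon>0$,
\[
\Pr\{\abs{\Mt_k-M_k}>\varepsilon\}\le2\exp\Bigl(-\frac{c\,n\varepsilon^2}{(k+1)T}\Bigr).
\]
\end{theorem}

\begin{theorem}[Minimax rate]\label{thm:minimax}
For all $n,T\ge1$,
\[
c\min\{1,T/n\}\le R^*_{n,T}\le C\min\{1,T/n\},
\]
and $\Mt_0$ attains the upper bound for all $T$ simultaneously. Moreover, for every estimator $\hat m$ and
every $0<\varepsilon\le1/8$ there is a stationary reversible chain on a finite set, with $\phi(T)\le1/4$,
for which
\[
\Pr\{\abs{\hat m-M_0}>\varepsilon\}\ge\tfrac1{16}\exp(-172\,n\varepsilon^2/T).
\]
\end{theorem}

\begin{proposition}[Both window terms are needed]\label{prop:window}
Let $T\ge4$ and $1\le\tau\le n/2$. The supremum of $\E(\Mh_{0,\tau}-M_0)^2$ over chains with
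$\phi(T)\le1/4$ is at least $\max\{\frac14e^{-8\tau/T},\ \tau^2/(16n^2)\}$.
\end{proposition}

For a stationary sequence $(X_t)_{t\in\mathbb Z}$, let $\alpha(s)$ be the supremum of
$\abs{\Pr(A\cap B)-\Pr(A)\Pr(B)}$ over $A\in\sigma(X_t:t\le0)$ and $B\in\sigma(X_t:t\ge s)$. We say that a
chain has spectral gap at least $\gamma\in(0,1]$ if $P$ has norm at most $1-\gamma$ on the centered
functions in $L^2(\pi)$. This does not bound the mixing time.

\begin{theorem}[Strong mixing and spectral gap]\label{thm:mixing}
For every stationary sequence in $\cX$ with marginal law $\pi$, and every $\tau\ge2$,
\[
\E(\Mh_{0,\tau}-M_0)^2\le C\Bigl(\frac{1+\sum_{s=1}^n\alpha(s)}{n}+\frac{\tau^2}{n^2}
+n\,\alpha(\lfloor\tau/2\rfloor)^{1/3}\Bigr).
\]
If $n\ge3$ and $\gamma n\ge(\log n)^2$, the minimax risk for $M_0$ over stationary chains with spectral gap
at least $\gamma$ lies between $c/(\gamma n)$ and $C/(\gamma n)$.
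\end{theorem}

\begin{remark}[Exact counts and hidden states]
The mass of the states visited exactly $k\ge1$ times is $M_k-M_{k-1}$, so
Theorems~\ref{thm:risk}--\ref{thm:adapt} apply to it after taking differences of the estimators. They also
hold if only the symbols $f(X_t)$ are observed, for a fixed function $f$. Replace $N_x(A)$ by
$\#\{t\in A\cap[n]:f(X_t)=f(x)\}$, and the proofs are unchanged. This covers hidden Markov models on
countable spaces, with $T$ the mixing time of the hidden chain.
\end{remark}

\section{Proof of Theorem~\ref{thm:risk}}\label{sec:risk}

\subsection{Two bounds for stationary sums}

\begin{lemma}[Stationary sums]\label{lem:stat}
Let the chain be stationary, let $b\ge T$, let $I$ be an interval of at most $b$ times, and let
$\abs u\le1$. Then $G=\sum_{i\in I}(u(X_i)-\pi u)$ satisfies
\[
\E G^2\le8bT\,\pi\abs u,\qquad \E e^{\lambda G}\le e^{4\lambda^2bT}\quad(\lambda\in\mathbb R).
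\]
\end{lemma}

\begin{proof}
The covariance at lag $s$ is $\pi[u\,(P^su-\pi u)]$, which is at most $2\phi(s)\,\pi\abs u$ in absolute
value. Summing over lags gives the first bound.

For the second, split $G$ into $T$ sums $G_r$ according to the residue of $i$ modulo $T$. Each has at most
$2b/T$ terms. By~\eqref{eq:mix}, every increment of the Doob martingale of $G_r$ lies, given the past, in
an interval of length at most $\sum_{s\ge0}\osc(P^{sT}u)\le4$. Hoeffding's lemma gives
$\E e^{T\lambda G_r}\le e^{4\lambda^2bT}$, and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Blocks and the shift of the target}

Fix $k\ge0$ and an integer $1\le b\le n$. For $j\in\mathbb Z$ define a block and its window by
\[
I_j=\{(j-1)b+1,\dots,jb\}\cap[n],\qquad W_j=\{(j-2)b+1,\dots,(j+1)b\},
\]
and put
\[
h_j(x)=\1\{N_x([n]\setminus W_j)\le k\},\qquad \Bh_b=\frac1n\sum_j\sum_{i\in I_j}h_j(X_i).
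\]
If $i\in I_j$, then $W_j$ contains every $t$ with $\abs{t-i}\le b$ and no $t$ with $\abs{t-i}\ge2b$.
Deleting more times can only increase the indicators, so
\begin{equation}\label{eq:sandwich}
\Bh_{\lfloor\tau/2\rfloor}\le\Mh_{k,\tau}\le\Bh_\tau\qquad(2\le\tau\le n).
\end{equation}
Set
\[
A_j=\sum_{i\in I_j}\bigl(h_j(X_i)-\pi h_j\bigr),\qquad U_b=\frac1n\sum_{j\ge3}A_j,\qquad
V_b=\Bh_b-M_k-U_b.
\]
Note that $\abs{U_b}\le1$. The first two blocks are left out of $U_b$ to allow an arbitrary initial law.

\begin{lemma}[Shift]\label{lem:shift}
On every trajectory, $-2b/n\le V_b\le5(k+1)b/n$.
\end{lemma}

\begin{proof}
Let $O_j=\{x:N_x([n]\setminus W_j)\le k<N_x([n])\}$. Then $\pi h_j=M_k+\pi(O_j)$, and so
\[
nV_b=A_1+A_2+\sum_j\abs{I_j}\,\pi(O_j),\qquad \abs{A_1+A_2}\le2b.
\]
Windows whose indices are congruent modulo $3$ are disjoint. Suppose that $x\in O_j$ for $s\ge1$ indices in
one residue class. Each of these windows visits $x$, so at least $s-1$ visits survive the deletion of any
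one of them. Hence $s\le k+1$, and $\sum_j\pi(O_j)\le3(k+1)$.
\end{proof}

\subsection{Conditioning on the ends of the windows}

Fix a residue class modulo $3$. Let $\cW$ be the set of indices in this class whose windows meet $[n]$.
These windows partition $[n]$. Let
\[
\cJ=\{j\in\cW:j\ge3,\ I_j\ne\emptyset\},\qquad m=\abs{\cJ}\le2n/b.
\]
Since $nU_b$ is the total of $\sum_{j\in\cJ}A_j$ over the three classes, it suffices to bound one such sum.
Put
\[
Y=(X_{(j+1)b})_{j\in\cW},\qquad Z_j=(X_t:t\in W_j,\ t\ge1).
\]
The vector $Y$ lists the last state of each window, and may include one unobserved time. By the Markov
property the $Z_j$ are independent given $Y$. For $j\in\cJ$, the conditional law of $Z_j$ depends only on
$X_{(j-2)b}$ and $X_{(j+1)b}$. Let $\mu_j$ be the law of $X_{I_j}=(X_i)_{i\in I_j}$ under the stationary
chain, and let $\Delta_j$ be the total variation distance from $\mu_j$ to the law of $X_{I_j}$ given $Y$.

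\begin{lemma}[The middle of a window is nearly stationary]\label{lem:bridge}
For $j\in\cJ$,
\[
\E[\Delta_j\mid X_1,\dots,X_{(j-2)b}]\le3\phi(b).
\]
\end{lemma}

\begin{proof}
Condition on the path up to time $(j-2)b$, and write $X'=X_{(j+1)b}$. The law of $X_{I_j}$ is within
$\phi(b)$ of $\mu_j$. Given $X_{I_j}$ as well, the law of $X'$ is within $\phi(b)$ of $\pi$. So the joint
law of $(X_{I_j},X')$ is within $2\phi(b)$ of $\mu_j\otimes\pi$, and therefore within $3\phi(b)$ of the
product of $\mu_j$ and the law of $X'$. This last distance is the conditional mean of $\Delta_j$.
\end{proof}

\subsection{The influence of a window}

For $k=0$ at most one window is pivotal for a given state. For larger $k$ the proof of
Lemma~\ref{lem:shift} allows $k+1$ of them. On average the effect of resampling is only $O(\sqrt{k+1})$, by
the argument that \citet{odonnell2007} used for monotone decision trees.

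\begin{lemma}[Total influence of a threshold]\label{lem:influence}
Let $K_1,\dots,K_L$ be independent nonnegative integer random variables and $f=\1\{\sum_lK_l>k\}$. If
$\E_l$ averages over the $l$th variable, then $\sum_l\E\abs{f-\E_lf}\le4\sqrt{k+1}$.
\end{lemma}

\begin{proof}
Write $K_l$ as a nondecreasing function of $\xi_l$, with the $\xi_l$ independent and uniform on $[0,1]$.
Put
\[
q_l=\Pr\{K_l>0\},\qquad \theta_l=\min\{q_l,\tfrac12\},\qquad \psi_l=\1\{\xi_l>1-\theta_l\}-\theta_l.
\]
Given the other variables, $f=\1\{\xi_l>1-p\}$ almost surely, where either $p=1$ or $p\le q_l$. Then
$\E_l\abs{f-\E_lf}=2p(1-p)$, while
\[
\E_l[f\psi_l]=\min\{p,\theta_l\}-p\theta_l\ge\tfrac12p(1-p).
\]
Indeed, the middle expression is at least $p/2$ if $p\le\theta_l$, and it is zero if $p=1$. In the
remaining case $\theta_l=1/2$ and it equals $(1-p)/2$.

Let $\nu$ be the first index at which the partial sum of the $K_l$ exceeds $k$, or $L$ if there is none.
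The event $\{\nu<l\}$ is determined by $\xi_1,\dots,\xi_{l-1}$, and $f=1$ on it. Hence
$\E[f\psi_l\1\{\nu<l\}]=0$. By Cauchy--Schwarz and orthogonality of martingale increments,
\[
\sum_l\E\abs{f-\E_lf}\le4\,\E\Bigl[f\sum_{l\le\nu}\psi_l\Bigr]\le4\Bigl(\E\sum_{l\le\nu}q_l\Bigr)^{1/2}.
\]
Finally, $\E\sum_{l\le\nu}q_l=\E\,\#\{l\le\nu:K_l>0\}\le k+1$.
\end{proof}

\subsection{The covariance of two windows}

\begin{lemma}[Centered part]\label{lem:centered}
For $T\le b\le n$, we have $\E U_b^2\le C\bigl(\sqrt{k+1}\,T/n+\phi(b)\bigr)$.
\end{lemma}

\begin{proof}
For $j\in\cW$ let $\cG_j=\sigma(Y,Z_l:l\in\cW\setminus\{j\})$, $\E_j=\E[\,\cdot\mid\cG_j]$ and
$D_j=\mathrm{Id}-\E_j$. By conditional independence, the $D_j$ are commuting orthogonal projections on the
square-integrable functions of $(Y,Z)$.

Let $j\in\cJ$. The function $h_j$ is $\cG_j$-measurable. With $h_j$ fixed, $A_j$ has mean zero under
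$\mu_j$ and ranges over an interval of length at most $b$. Thus $\abs{\E_jA_j}\le b\Delta_j$, and
Lemma~\ref{lem:bridge} gives
\begin{equation}\label{eq:bias}
\E\Bigl(\sum_{j\in\cJ}\E_jA_j\Bigr)^2\le3m^2b^2\phi(b).
\end{equation}
Next let $u$ be any $\cG_j$-measurable function on $\cX$ with $\abs u\le1$, and
$G=\sum_{i\in I_j}(u(X_i)-\pi u)$. Since $0\le G^2\le4b^2$, Lemma~\ref{lem:stat} gives
$\E_jG^2\le8bT\,\pi\abs u+4b^2\Delta_j$. Therefore
\begin{equation}\label{eq:one}
\E(D_jG)^2\le\E G^2\le8bT\,\E\,\pi\abs u+12b^2\phi(b).
\end{equation}
Taking $u=h_j$ bounds the diagonal terms $\E(D_jA_j)^2$.

For distinct $j,l\in\cJ$, commutativity gives
\begin{equation}\label{eq:two}
\E[D_jA_j\cdot D_lA_l]=\E[D_jD_lA_j\cdot D_lD_jA_l]
\le\tfrac12\E(D_jD_lA_j)^2+\tfrac12\E(D_lD_jA_l)^2.
\end{equation}
The states $X_i$ with $i\in I_j$ are $\cG_l$-measurable, so
\[
D_lA_j=\sum_{i\in I_j}\bigl(u_{jl}(X_i)-\pi u_{jl}\bigr),\qquad u_{jl}(x)=h_j(x)-\E_lh_j(x).
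\]
The function $u_{jl}$ is $\cG_j$-measurable and bounded by one, so~\eqref{eq:one} applies to it. For fixed
$x$ and given $Y$, the counts $N_x(W_l)$, $l\in\cW\setminus\{j\}$, are independent, and $1-h_j(x)$ is the
indicator that their sum exceeds $k$. Lemma~\ref{lem:influence}, averaged over $Y$ and over $x\sim\pi$,
yields
\[
\sum_{l\ne j}\E\,\pi\abs{u_{jl}}\le4\sqrt{k+1}.
\]
Summing the diagonal terms and~\eqref{eq:two}, we obtain
\[
\E\Bigl(\sum_{j\in\cJ}D_jA_j\Bigr)^2\le8mbT\bigl(1+4\sqrt{k+1}\bigr)+12m^2b^2\phi(b).
\]
Combine this with~\eqref{eq:bias}, use $mb\le2n$, and add the three residue classes.
\end{proof}

\subsection{Completion of the proof}

The error is at most one, so the theorem is trivial unless $2T\le\tau\le n$. In that range, both
$b=\lfloor\tau/2\rfloor$ and $b=\tau$ satisfy $b\ge T$ and $\tau/3\le b\le\tau$. Hence
$\phi(b)\le e^{-\tau/(9T)}$. By~\eqref{eq:sandwich}, the squared error is at most the sum of $(U_b+V_b)^2$
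over these two values of $b$. Lemmas~\ref{lem:shift} and~\ref{lem:centered} now give the bound. \qed

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

We keep the notation of Section~\ref{sec:risk}.

\subsection{The centered part as an average of hold-out errors}

Let $\rho=1/(2k+2)$. Let $S\subseteq\cW$ contain each index independently with probability $1-\rho$, and
write $\E_S$ for the average over $S$ with the trajectory fixed. The windows in $S$ serve as training data.

\begin{lemma}[Undoing the deletion of windows]\label{lem:thin}
There are functions $g_S\colon\cX\to[-e,e]$, with $g_S$ determined by $(Z_l)_{l\in S}$, such that on every
trajectory
\begin{equation}\label{eq:holdout}
\sum_{j\in\cJ}A_j=\frac1\rho\,\E_S\Sigma_S,\qquad
\Sigma_S=\sum_{j\in\cJ\setminus S}\ \sum_{i\in I_j}\bigl(g_S(X_i)-\pi g_S\bigr).
\end{equation}
For $k=0$ one can take $g_S(x)=\prod_{l\in S}(-1)^{\1\{N_x(W_l)>0\}}$.
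\end{lemma}

\begin{proof}
Fix $x$. Let $\Lambda=\{l\in\cW:N_x(W_l)>0\}$. For $A\subseteq B\subseteq\Lambda$ define
\[
F(A)=\1\Bigl\{\sum_{l\in A}N_x(W_l)\le k\Bigr\},\qquad
\Gamma(B)=(1-\rho)^{-\abs B}\sum_{A\subseteq B}(-\rho)^{\abs B-\abs A}F(A),
\]
and set $g_S(x)=\Gamma(S\cap\Lambda)$. This depends only on the windows in $S$.

For $k=0$, only $A=\emptyset$ contributes, and $\Gamma(B)=(-1)^{\abs B}$. For $k\ge1$ put
$z=1-2\rho=k/(k+1)$. Since $F(A)=0$ when $\abs A>k$, we have $F(A)\le z^{\abs A-k}$ for all $A$. Hence
\[
\abs{\Gamma(B)}\le z^{-k}\Bigl(\frac{\rho+z}{1-\rho}\Bigr)^{\abs B}=z^{-k}\le e.
\]

Conditional on $j\notin S$, the set $S\cap\Lambda$ retains each element of
$\Lambda'=\Lambda\setminus\{j\}$ independently with probability $1-\rho$. The conditional mean of $g_S(x)$
is therefore
\[
\sum_{B\subseteq\Lambda'}(1-\rho)^{\abs B}\rho^{\abs{\Lambda'}-\abs B}\,\Gamma(B)
=\sum_{A\subseteq\Lambda'}F(A)\,\rho^{\abs{\Lambda'}-\abs A}
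\sum_{A\subseteq B\subseteq\Lambda'}(-1)^{\abs B-\abs A}=F(\Lambda')=h_j(x).
\]
So $\E_S[\1\{j\notin S\}g_S(x)]=\rho\,h_j(x)$ for every $x$. Evaluate this at $x=X_i$, subtract its
integral against $\pi$, and sum over $i\in I_j$ and $j\in\cJ$.
\end{proof}

\subsection{Tails of the centered part}

\begin{lemma}[Tail bound]\label{lem:tail}
There are absolute constants $C_0,c_0>0$ such that, for $T\le b\le n$ and $u>0$,
\[
\Pr\bigl\{\abs{U_b}>C_0e^{-b/(6T)}+u\bigr\}\le2\exp\Bigl(-\frac{c_0nu^2}{(k+1)T}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $S$, let $s=\abs{\cJ\setminus S}$, and let $G_j$ be the inner sum in~\eqref{eq:holdout}, so that
$\abs{G_j}\le6b$. Given $\mathcal H=\sigma(Y,Z_l:l\in S)$, the function $g_S$ is fixed and the $G_j$,
$j\in\cJ\setminus S$, are independent. The conditional law of $X_{I_j}$ is at distance $\Delta_j$ from
$\mu_j$, and $e^{\lambda G_j}$ ranges over an interval of length at most
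$a=12\abs\lambda b\,e^{6\abs\lambda b}$. Lemma~\ref{lem:stat}, applied to $g_S/e$, gives
\[
\E[e^{\lambda G_j}\mid\mathcal H]\le e^{30\lambda^2bT}+a\Delta_j\le e^{30\lambda^2bT}(1+a\Delta_j).
\]
Each $\Delta_j$ is determined by the path up to time $(j+1)b$, which is the conditioning time in
Lemma~\ref{lem:bridge} for the index $j+3$. Applying that lemma repeatedly, starting from the last index,
gives
\[
\E\prod_{j\in\cJ\setminus S}(1+a\Delta_j)\le\bigl(1+3a\phi(b)\bigr)^s.
\]
If $\abs\lambda\le1/(36T)$, then $a\phi(b)\le12\abs\lambda b\,e^{-b/(6T)}$. For such $\lambda$,
\[
\E e^{\lambda\Sigma_S}\le\exp\bigl(30\lambda^2bTs+36\abs\lambda\,bs\,e^{-b/(6T)}\bigr).
\]
Chernoff's bound and integration of the tail give, for every $p\ge1$,
\[
\norm{\Sigma_S}_p\le C\bigl(\sqrt{pTbs}+pT+bs\,e^{-b/(6T)}\bigr).
\]

Now apply Minkowski's inequality in~\eqref{eq:holdout}. We have $\E_S[bs]=\rho mb\le2\rho n$, and hence
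$\E_S\sqrt{bs}\le\sqrt{2\rho n}$. With $v=(k+1)T/n$, adding the three classes gives
\[
\norm{U_b}_p\le C\bigl(\sqrt{pv}+pv+e^{-b/(6T)}\bigr).
\]
The term $pv$ can be dropped, because $pv\le\sqrt{pv}$ when $pv\le1$ and $\abs{U_b}\le1$ always. By
Markov's inequality, $\abs{U_b}$ exceeds $eC(\sqrt{pv}+e^{-b/(6T)})$ with probability at most $e^{-p}$ for
$p\ge1$, and so with probability at most $2e^{-p/2}$ for every $p>0$. This is the claim.
\end{proof}

As before, we may assume $2T\le\tau\le n$. Apply Lemmas~\ref{lem:shift} and~\ref{lem:tail} with
$b=\lfloor\tau/2\rfloor$ and with $b=\tau$, each at failure probability $\delta/2$. Together
with~\eqref{eq:sandwich} this proves Theorem~\ref{thm:tail}. \qed

\section{Adaptation and minimax bounds}\label{sec:minimax}

\subsection{Proof of Theorem~\ref{thm:adapt}}

Write $\kappa=k+1$. Since $\Mt_k$ and $M_k$ lie in $[0,1]$, we may assume $\varepsilon\le1$. By decreasing
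$c$ we may also assume $n\varepsilon^2\ge C_1\kappa T$, for a large absolute constant $C_1$. Let $\sigma$
be the power of two with
\[
\frac\varepsilon{32}<\frac{\kappa\sigma}n\le\frac\varepsilon{16}.
\]
Then $\sigma\le n$ and $\sigma\ge C_1T/(32\varepsilon)\ge2T$. For $b\ge\sigma/2$ and $C_1$ large,
\[
C_0e^{-b/(6T)}\le C_0e^{-C_1/(384\varepsilon)}\le\frac\varepsilon{128}\le\frac{\kappa b}{2n}.
\]
Lemma~\ref{lem:tail} with $u=\kappa b/(2n)$ gives, for $\sigma/2\le b\le n$,
\[
\Pr\{\abs{U_b}>\kappa b/n\}\le2\exp\bigl(-c_0\kappa b^2/(4nT)\bigr).
\]
At $b=\sigma/2$ the quantity $c_0\kappa b^2/(4nT)$ is at least $cn\varepsilon^2/(\kappa T)\ge cC_1$, and it
quadruples whenever $b$ doubles. For $C_1$ large, a union bound therefore shows that, with probability at
least $1-2\exp(-cn\varepsilon^2/(\kappa T))$,
\[
\abs{U_b}\le\kappa b/n\qquad\text{for every power of two }b\in[\sigma/2,n].
\]

Work on this event. For a power of two $\tau\in[\sigma,n]$, \eqref{eq:sandwich} and Lemma~\ref{lem:shift}
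give $\Mh_{k,\tau}\le M_k+6\kappa\tau/n$, so the penalized estimate is at most $M_k$. For $\tau<\sigma$,
monotonicity in the window gives
\[
\Mh_{k,\tau}\le\Mh_{k,\sigma}\le M_k+6\varepsilon/16.
\]
Thus $\Mt_k\le M_k+\varepsilon$. In the other direction,
\[
\Mt_k\ge\Bh_{\sigma/2}-\frac{6\kappa\sigma}n\ge M_k-\frac{(\kappa+2)\sigma}{2n}-\frac{6\kappa\sigma}n
\ge M_k-\frac\varepsilon2 .
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

Integrating Theorem~\ref{thm:adapt} with $k=0$ gives the upper bound. For the lower bounds we use lazy
chains, as \citet{chandra2022} did for the risk. Given $\gamma\in(0,1]$ and a law $\pi$, let
\begin{equation}\label{eq:lazy}
P(x,y)=(1-\gamma)\1\{x=y\}+\gamma\,\pi(y),
\end{equation}
and start the chain from $\pi$. It is reversible, has spectral gap at least $\gamma$, and satisfies
$\phi(t)\le(1-\gamma)^t$.

Fix $0<\varepsilon\le1/8$ and an integer $L\ge n/\varepsilon$. Let
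$q_\pm=1/2\pm2\varepsilon\in[1/4,3/4]$. Let $\pi_\pm$ put mass $1-q_\pm$ on $0$ and mass $q_\pm/L$ on each
of $1,\dots,L$. Under either chain the event $\{X_1=0\}$ has probability at least $1/4$, and on it
$M_0\in[q_\pm-\varepsilon,q_\pm]$. These two intervals are $3\varepsilon$ apart. So on every trajectory
that starts at $0$, the estimate errs by more than $\varepsilon$ for at least one of the two chains.

Let $Q_\pm$ be the laws of the trajectory given $X_1=0$. The chain rule, convexity of the Kullback--Leibler
divergence and its bound by the $\chi^2$ divergence give
\[
\KL(Q_+\Vert Q_-)\le n\gamma\KL(\pi_+\Vert\pi_-)\le n\gamma\,\frac{(4\varepsilon)^2}{q_-(1-q_-)}
\le86\,n\gamma\varepsilon^2.
\]
We use the inequality $\sum\min\{Q_+,Q_-\}\ge\frac12\exp(-\KL(Q_+\Vert Q_-))$
\citep[Lemma~2.6]{tsybakov2009}. It shows that the two error probabilities add up to at least
$\frac18e^{-86n\gamma\varepsilon^2}$. Hence, for one of the two chains,
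\begin{equation}\label{eq:lower}
\Pr\{\abs{\hat m-M_0}>\varepsilon\}\ge\tfrac1{16}e^{-86n\gamma\varepsilon^2}.
\end{equation}
The choice $\gamma=\min\{1,2/T\}$ gives $\phi(T)\le e^{-2}<1/4$ and proves the tail statement. Taking
$\varepsilon=\frac18\min\{1,\sqrt{T/n}\}$ then gives the lower bound on $R^*_{n,T}$. \qed

\subsection{Proof of Proposition~\ref{prop:window}}

First take~\eqref{eq:lazy} with $\gamma=2/T\le1/2$ and $\pi$ uniform on $L$ states. Then $M_0\ge1-n/L$. For
$i\le n-\tau$, the $i$th indicator in $\Mh_{0,\tau}$ vanishes when $X_{i+\tau}=X_i$, which has probability
at least $(1-\gamma)^\tau\ge e^{-4\tau/T}$. Hence
\[
\E(M_0-\Mh_{0,\tau})\ge\tfrac12e^{-4\tau/T}-n/L.
\]
Let $L\to\infty$ and use Jensen's inequality.

Next take independent uniform observations on $n$ states. Each window removes at least $\tau$ observations,
so
\[
\E(\Mh_{0,\tau}-M_0)\ge(1-1/n)^n\bigl((1-1/n)^{-\tau}-1\bigr)\ge\frac\tau{4n}.
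\]
Jensen's inequality gives the second bound. \qed

\section{Strongly mixing sequences}\label{sec:mixing}

This section proves Theorem~\ref{thm:mixing}. We use the covariance inequality of \citet{ibragimov1962}: if
$\abs F,\abs G\le1$, and $F$ and $G$ depend on the times up to $t$ and from $t+s$ on, respectively, then
$\abs{\Cov(F,G)}\le4\alpha(s)$.

We may assume $\tau\le n$. Inequality~\eqref{eq:sandwich} and Lemmas~\ref{lem:shift} and~\ref{lem:thin}
hold on every trajectory. By Jensen's inequality in~\eqref{eq:holdout}, it is therefore enough to show, for
$k=0$, $1\le b\le n$ and each fixed $S$, that
\begin{equation}\label{eq:goal}
\E(\Sigma_S/n)^2\le C\Bigl(\frac{1+\sum_{s=1}^n\alpha(s)}n+n\,a^{1/3}\Bigr),\qquad a=\alpha(b).
\end{equation}
Write $g=g_S$. Call $i$ a test time if it occurs in $\Sigma_S$. A test time is at distance more than $b$
from every training window and from every test time in another block. Fix $\eta>0$ and let
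$H=\{x:\pi(x)\ge\eta\}$, so that $\abs H\le1/\eta$.

\paragraph{Rare states.}
Let $\epsilon(x)$ be independent random signs for $x\notin H$, and zero for $x\in H$. For
$\abs{t-i}\ge b$, averaging the covariance inequality over the signs gives
\[
\Pr\{X_i=X_t\notin H\}-\sum_{x\notin H}\pi(x)^2
=\E_\epsilon\Cov\bigl(\epsilon(X_i),\epsilon(X_t)\bigr)\le4a.
\]
Thus $\Pr\{X_i=X_t\notin H\}\le\eta+4a$. Let $g'$ equal $g$ on $H$ and $1$ elsewhere. The two functions
differ only at states outside $H$ that a training window visits. So for a test time $i$,
\[
\E\abs{g(X_i)-g'(X_i)}\le2n(\eta+4a),\qquad \E\,\pi\abs{g-g'}\le2n\eta.
\]
Since $\abs{\Sigma_S/n}\le2$ for both functions, replacing $g$ by $g'$ changes the left side
of~\eqref{eq:goal} by at most $Cn(\eta+a)$.

\paragraph{Pairs of test times.}
With $\chi_x=\1_{\{x\}}-\pi(x)$, the centered terms are now
\[
\zeta_i=g'(X_i)-\pi g'=\sum_{x\in H}(g(x)-1)\,\chi_x(X_i).
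\]
For $x,y\in H$, the product $(g(x)-1)(g(y)-1)$ is a signed sum of four terms. Each is a product, over the
training windows, of signs that depend on one window only. Fix such a term $\Pi$ and test times $i,i'$.

If $i$ and $i'$ lie in different blocks, then $\Pi\,\chi_x(X_i)\chi_y(X_{i'})=F\,\chi_x(X_i)\,G$. Here
$\abs F,\abs G\le1$, the factor $F$ depends on times before $i-b$, and $G$ on times after $i+b$. Since
$\E\chi_x(X_i)=0$, two applications of the covariance inequality bound the mean by $8a$ in absolute value.
Summing over the four terms and over $x,y$ gives $\abs{\E\zeta_i\zeta_{i'}}\le32a/\eta^2$.

If $i$ and $i'$ lie in the same block, write $\Pi=FG$, with $F$ and $G$ coming from the training windows
before and after that block, and put $\Xi=\chi_x(X_i)\chi_y(X_{i'})$. Then
\[
\abs{\E[F\Xi G]-\E F\,\E\Xi\,\E G}\le8a,\qquad \abs{\E[FG]-\E F\,\E G}\le4a.
\]
Hence $\E\zeta_i\zeta_{i'}$ is within $48a/\eta^2$ of
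\[
\sum_{x,y\in H}\E[(g(x)-1)(g(y)-1)]\;\E[\chi_x(X_i)\chi_y(X_{i'})]
=\E\Cov\bigl(g'(X^*_i),g'(X^*_{i'})\mid g'\bigr),
\]
where $X^*$ is an independent copy of the sequence. This is at most $4\alpha(\abs{i-i'})$ for $i\ne i'$,
and at most $1$ for $i=i'$.

\paragraph{Conclusion.}
Summing over pairs of test times,
\[
\E(\Sigma_S/n)^2\le C\Bigl(\frac{1+\sum_{s=1}^n\alpha(s)}n+n\eta+na+\frac a{\eta^2}\Bigr).
\]
Take $\eta=a^{1/3}$, or let $\eta\to0$ if $a=0$. This proves~\eqref{eq:goal} and the first assertion.

Now let the sequence be a stationary chain with spectral gap at least $\gamma$. By the Markov property, the
covariance of two events at distance $s$ is the covariance of two $[0,1]$-valued functions of $X_0$ and
$X_s$. So $\alpha(s)\le(1-\gamma)^s/4$. With $\tau=2\lceil6\gamma^{-1}\log n\rceil$, the risk is at most
\[
C\Bigl(\frac1{\gamma n}+\frac{(\log n)^2}{(\gamma n)^2}+\frac1n\Bigr)\le\frac C{\gamma n}.
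\]
The lower bound is~\eqref{eq:lower} with $\varepsilon=1/(8\sqrt{\gamma n})$. \qed

\section{Related work and discussion}\label{sec:related}

For independent data, high-probability bounds for the Good--Turing estimator go back to
\citet{mcallester2000}. The order $\sqrt k/n$ for its risk at frequency $k$ appears in \citet{painsky2022}
and \citet{yi2026}, and Theorem~\ref{thm:risk} has the same dependence on $k$. For Markov data,
\citet{skorski2020} studied tails of the missing mass through hitting times. \citet{chandra2022} treated
lazy chains, and \citet{chandra2024} analyzed the unwindowed estimator under structural assumptions on the
transition matrix. The closest work is \citet{pananjady2024}, to whom the estimator $\Mh_{k,\tau}$ is due.
\citet{nakul2025} combined it with the empirical distribution to estimate the masses of all frequencies at
once, in total variation, for exponentially strongly mixing sequences. Deleting a window around each test
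point is the $h$-block cross-validation of \citet{burman1994}.

The split into a centered part and a shift, the two-deletion covariance and the use of disjoint exclusive
regions follow \citet{yi2026}. Two-deletion calculations go back at least to \citet{devroye1979}.
\citet{maurer2022} gives one for the missing mass in metric spaces and credits it to Sourav Chatterjee.
Lemma~\ref{lem:influence} adapts \citet{odonnell2007}, and Lemma~\ref{lem:stat} is a standard type of
estimate; see \citet{paulin2015}. Lemma~\ref{lem:thin} inverts a binomial thinning, in the manner of the
alternating series of \citet{good1956}. \citet{bax2019} used inclusion--exclusion over held-out sets to
build error bounds for nearest neighbor rules. Here the inversion is an exact identity for a given
estimator, and it serves only in the analysis. The penalized maximum is a one-sided relative of the method
of \citet{lepski1990}.

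\paragraph{Open problems.}
The minimax risk for $M_k$ with $k$ growing is not determined here. Nor do we know whether the factor
$\sqrt{k+1}$ in Theorem~\ref{thm:risk} can be achieved without knowledge of $T$. It would be interesting to
obtain sub-Gaussian tails under a spectral gap alone, and to remove the condition
$\gamma n\ge(\log n)^2$ from Theorem~\ref{thm:mixing}. Finally, our argument does not decide whether $M_0$
itself is sub-Gaussian about its mean with variance factor $O(T/n)$.

\begin{thebibliography}{99}

\bibitem[Bax et~al.(2019)]{bax2019}
E.~Bax, L.~Weng and X.~Tian. Speculate-correct error bounds for $k$-nearest neighbor classifiers.
\emph{Machine Learning}, 108, 2019. arXiv:1410.2500.

\bibitem[Burman et~al.(1994)]{burman1994}
P.~Burman, E.~Chow and D.~Nolan. A cross-validatory method for dependent data. \emph{Biometrika}, 81, 1994.

\bibitem[Chandra et~al.(2022)]{chandra2022}
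P.~Chandra, A.~Thangaraj and N.~Rajaraman. Missing mass estimation from sticky channels. In \emph{IEEE
International Symposium on Information Theory}, 2022.

\bibitem[Chandra et~al.(2024)]{chandra2024}
P.~Chandra, A.~Thangaraj and N.~Rajaraman. How good is Good--Turing for Markov samples?
\emph{Transactions on Machine Learning Research}, 2024.

\bibitem[Devroye and Wagner(1979)]{devroye1979}
L.~Devroye and T.~Wagner. Distribution-free inequalities for the deleted and holdout error estimates.
\emph{IEEE Transactions on Information Theory}, 25, 1979.

\bibitem[Good(1953)]{good1953}
I.~J. Good. The population frequencies of species and the estimation of population parameters.
\emph{Biometrika}, 40, 1953.

\bibitem[Good and Toulmin(1956)]{good1956}
I.~J. Good and G.~H. Toulmin. The number of new species, and the increase in population coverage, when a
sample is increased. \emph{Biometrika}, 43, 1956.

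\bibitem[Ibragimov(1962)]{ibragimov1962}
I.~A. Ibragimov. Some limit theorems for stationary processes. \emph{Theory of Probability and Its
Applications}, 7, 1962.

\bibitem[Lepski(1990)]{lepski1990}
O.~V. Lepski. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory of Probability and
Its Applications}, 35, 1990.

\bibitem[Levin and Peres(2017)]{levin2017}
D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical
Society, 2017.

\bibitem[Maurer(2022)]{maurer2022}
A.~Maurer. Concentration of the missing mass in metric spaces. arXiv:2206.02012, 2022.

\bibitem[McAllester and Schapire(2000)]{mcallester2000}
D.~McAllester and R.~E. Schapire. On the convergence rate of Good--Turing estimators. In \emph{Conference
on Computational Learning Theory}, 2000.

\bibitem[Nakul et~al.(2025)]{nakul2025}
M.~Nakul, V.~Muthukumar and A.~Pananjady. Estimating stationary mass, frequency by frequency. In
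\emph{Conference on Learning Theory}, 2025.

\bibitem[O'Donnell and Servedio(2007)]{odonnell2007}
R.~O'Donnell and R.~A. Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM Journal
on Computing}, 37, 2007.

\bibitem[Painsky(2022)]{painsky2022}
A.~Painsky. Convergence guarantees for the Good--Turing estimator. \emph{Journal of Machine Learning
Research}, 23, 2022.

\bibitem[Pananjady et~al.(2024)]{pananjady2024}
A.~Pananjady, V.~Muthukumar and A.~Thangaraj. Just Wing It: near-optimal estimation of missing mass in a
Markovian sequence. \emph{Journal of Machine Learning Research}, 25, 2024.

\bibitem[Paulin(2015)]{paulin2015}
D.~Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods.
\emph{Electronic Journal of Probability}, 20, 2015.

\bibitem[Rajaraman et~al.(2017)]{rajaraman2017}
N.~Rajaraman, A.~Thangaraj and A.~T. Suresh. Minimax risk for missing mass estimation. In \emph{IEEE
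International Symposium on Information Theory}, 2017.

\bibitem[Skorski(2020)]{skorski2020}
M.~Skorski. Missing mass concentration for Markov chains. arXiv preprint, 2020.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Yi(2026)]{yi2026}
J.~Yi. Good--Turing for neighborhoods: sharp leave-one-out risk bounds for the mass near values seen $k$
times. arXiv preprint, November 2026.

\end{thebibliography}

\end{document}
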